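\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\PG}{PG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Orthogonal $\{0,\pm1\}$-matrices with a full row]{Orthogonal $\{0,\pm 1\}$-matrices with a full row \\ in odd and even orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hadamard-like matrix is a square $\{0,\pm1\}$-matrix whose rows are nonzero and mutually orthogonal and whose first row has no zeros.
We show that the order of such a matrix need not be $1$, $2$, or a multiple of $4$.
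In fact, the orders that occur have positive lower density in every arithmetic progression.
We also show that every multiple of $4$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

We write $I$ for an identity matrix, $\one$ for an all-ones vector, and $e_i$ for a standard basis vector, leaving the size to be read from the context.
A vector is \textbf{ternary} if its entries lie in $\{0,\pm1\}$.
The \textbf{weight} of a ternary vector is the size of its support, which is also its squared length.

A \textbf{Hadamard matrix} is a square $\{\pm1\}$-matrix with mutually orthogonal rows.
A comparison of three rows shows that its order is $1$, $2$, or divisible by $4$, and the Hadamard conjecture asserts that there is no further restriction.
See \cite{EKLO} for a recent survey.
If zero entries are permitted without restriction then the identity matrix is an example in every order.
The problem becomes interesting again when a single row is required to be free of zeros.
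Following Christian and Shader~\cite{CS}, we call a square $\{0,\pm1\}$-matrix \textbf{Hadamard-like} if its rows are nonzero and mutually orthogonal and its first row has no zeros.
The rows need not have equal weights.

In 2004, Christian and Shader showed that one full row already excludes many orders.

\begin{theorem}[\cite{CS}]\label{thm:CS}
Let $p$ be an odd prime and let $k \geqslant 1$.
There is no Hadamard-like matrix of order $p^k$, $2p^k$, or $3p$.
\end{theorem}

This disposes of every order $n$ with $2<n<30$ that is not divisible by $4$.
It raises the question of whether Hadamard-like matrices obey the same restriction on their order as Hadamard matrices.
The question also arises in spectral graph theory, where one studies graphs whose Laplacian matrix has a basis of ternary eigenvectors~\cite{Adm,JP}.
Indeed, the complete graph $K_n$ has an orthogonal basis of this kind precisely when there is a Hadamard-like matrix of order $n$.
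In that setting, Johnston and Plosker~\cite{JP} conjectured that the orders greater than $2$ that occur are exactly the multiples of $4$.
To our knowledge, no example was known in any other order greater than $2$.

Our main result shows that the restriction fails.

\begin{theorem}\label{thm:main}
Let $p$ and $q$ be distinct odd primes.
There are positive integers $a$ and $b$ such that every positive multiple of $p^aq^b$ is the order of a Hadamard-like matrix.
If $p$ is sufficiently large in terms of $q$ then one can take $a=2$.
\end{theorem}

Thus there are infinitely many examples of odd order, and infinitely many of order congruent to $2$ modulo $4$.
The other half of the conjecture, which would follow from the Hadamard conjecture, is true.

\begin{theorem}\label{thm:four}
Every positive multiple of $4$ is the order of a Hadamard-like matrix.
\end{theorem}

It follows that no congruence condition at all is necessary for existence.
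It also follows that, among high powers of a given integer, the only obstruction is the one found by Christian and Shader.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[(i)]
\item Every infinite arithmetic progression of positive integers contains an infinite arithmetic progression of orders of Hadamard-like matrices.
\item Let $n \geqslant 2$. Hadamard-like matrices of order $n^k$ exist for all sufficiently large $k$ if and only if $n$ is not a power of an odd prime.
\end{enumerate}
\end{corollary}

We do not determine the full set of orders; see Remark~\ref{rem:open}.

The paper is arranged as follows.
Section~\ref{sec:tools} restates the problem in terms of subspaces and collects the classical constructions that we need.
Theorem~\ref{thm:four} is proved in Section~\ref{sec:four}.
In Section~\ref{sec:copies} we treat many disjoint copies of a zero-sum space at once, and in Section~\ref{sec:odd} we use this to construct matrices of odd order.
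Section~\ref{sec:proof} completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Basic tools for ternary spaces}
\label{sec:tools}

A \textbf{ternary basis} of a subspace of $\R^n$ is an orthogonal basis consisting of ternary vectors.
We call a subspace \textbf{ternary} if it has a ternary basis.
The \textbf{zero-sum space} is
\[
\A_n := \{ x \in \R^n : \langle x, \one \rangle = 0 \}.
\]
The symbol $\oplus$ always denotes an orthogonal direct sum, and we write $U \cong V$ if a permutation of the coordinates takes $U$ to $V$.
For a vector $t$ we abbreviate $\R t \otimes U$ to $t \otimes U$, and likewise $U \otimes \R t$ to $U \otimes t$.

The spaces $\R^n$ and $\R\one$ are ternary.
Orthogonal direct sums and tensor products of ternary spaces are ternary, and the property is invariant under $\cong$.
We use these facts without further comment.

After negating some columns, the first row of a Hadamard-like matrix becomes $\one^\top$.
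This gives the following reformulation.

\begin{proposition}\label{pro:equiv}
There is a Hadamard-like matrix of order $n$ if and only if $\A_n$ is ternary.
\end{proposition}

\subsection{Paley vectors}

Let $\ell$ be an odd prime and let $\chi$ be the quadratic character of $\F_\ell$, with $\chi(0)=0$.
Index the coordinates of $\R^\ell$ by $\F_\ell$.
For $i \in \F_\ell$, define the \textbf{Paley vector} $c_i := (\chi(x-i))_{x \in \F_\ell}$.
These vectors are ternary, they lie in $\A_\ell$, and they satisfy the classical identity~\cite{Paley}
\begin{equation}\label{eqn:paley}
\langle c_i, c_j \rangle = \ell\delta_{ij} - 1.
\end{equation}
Their Gram matrix is a scalar matrix minus the all-ones matrix, so one extra coordinate makes them orthogonal.
This is how Paley borders the core of a conference matrix.
We use it in the following form.

\begin{lemma}[Bordering]\label{lem:border}
Let $\ell$ be an odd prime.
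Let $z$ and $t_x$, for $x \in \F_\ell$, be ternary vectors of the same weight $w>0$ with pairwise disjoint supports.
Then the space
\[
\R z \oplus \Big\{ \sum_{x \in \F_\ell} \lambda_x t_x : \sum_{x \in \F_\ell} \lambda_x = 0 \Big\}
\]
has a ternary basis in which every vector has weight $\ell w$.
\end{lemma}
\begin{proof}
The space has dimension $\ell$ and contains the $\ell$ ternary vectors
\[
v_i = z + \sum_{x \in \F_\ell} \chi(x-i)t_x, \qquad i \in \F_\ell.
\]
By \eqref{eqn:paley}, we have $\langle v_i,v_j \rangle = w + w(\ell\delta_{ij}-1) = \ell w \delta_{ij}$.
\end{proof}

In each application, $z$ will be borrowed from a ternary basis that has already been constructed.

\subsection{Weighing matrices}

A \textbf{weighing matrix} $W(m,w)$ is a $\{0,\pm1\}$-matrix $W$ of order $m$ with $WW^\top = wI$.
For $w>0$, its rows form a ternary basis of $\R^m$ of constant weight $w$.
The next lemma is well known (see~\cite{GS}), and we include the short proof.

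\begin{lemma}\label{lem:skew}
For all integers $s \geqslant 0$ and $0 \leqslant w < 2^s$ there is a $W(2^s,w)$, say $S$, with $S^\top = -S$.
\end{lemma}
\begin{proof}
For $s=0$ take the zero matrix.
Set
\[
H = \begin{pmatrix} 1 & 1 \\ 1 & -1 \end{pmatrix}, \qquad
K = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix},
\]
so that $H^2 = 2I$, $K^2=-I$, and $HK+KH=0$.
Suppose that $S$ is a skew-symmetric $W(2^s,v)$.
Since $S$ has zero diagonal, both $S \otimes H$ and $S \otimes H + I \otimes K$ are skew-symmetric $\{0,\pm1\}$-matrices.
Their squares are $-2vI$ and $-(2v+1)I$, and the lemma follows by induction on $s$.
\end{proof}

For odd orders we rely on a theorem of Seberry Wallis and Whiteman.

\begin{theorem}[\cite{WW}]\label{thm:WW}
For every prime power $r$ there is a $W(r^2+r+1,r^2)$.
\end{theorem}

\begin{corollary}\label{cor:weighing}
Let $w$ be a positive perfect square.
Then there is a $W(m,w)$ for every sufficiently large $m$.
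\end{corollary}
\begin{proof}
A Kronecker product of matrices from Theorem~\ref{thm:WW} has weight $w$ and odd order.
Lemma~\ref{lem:skew} gives a matrix of weight $w$ whose order is a power of $2$.
These two orders are coprime, so direct sums give every sufficiently large order.
\end{proof}

\section{Orders divisible by four}
\label{sec:four}

In this section we prove Theorem~\ref{thm:four}.
We split $\A_n$ along a chain of partitions, as one does for the Haar basis.
Each block then borrows its bordering vector from a neighbouring block.

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Write $n = \ell_1\ell_2 \cdots \ell_r$ as a product of primes with $r \geqslant 2$ and $\ell_1 = \ell_r = 2$.
Set $n_j = \ell_1 \cdots \ell_j$.
Choose nested partitions of $\{1,\dots,n\}$ as follows.
The blocks of level $0$ are the singletons.
For $1 \leqslant j \leqslant r$, each block of level $j$ is the union of $\ell_j$ blocks of level $j-1$, which we call its children.
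Thus a block of level $j$ has size $n_j$.

For a block $B$ of positive level, let $U_B$ be the space of vectors that are supported in $B$, are constant on each child of $B$, and have sum zero.
These spaces are mutually orthogonal and their sum is $\A_n$.
Let $V_j$ be the sum of the $U_B$ over all blocks of levels $1,\dots,j$.

We claim that, for $1 \leqslant j \leqslant r-1$, the space $V_j$ has a ternary basis containing distinct vectors $z_B$, one for each block $B$ of level $j$, such that $z_B$ has weight $n_j$ and is supported in the parent of $B$.
We use induction on $j$.

Suppose that $\ell_j=2$; this includes the case $j=1$.
Then $U_B$ is spanned by the difference of the characteristic vectors of the two children of $B$.
We take this vector as $z_B$ and add it to the basis.

Suppose that $\ell_j$ is odd, so that $j \geqslant 2$.
Every block of level $j+1$ has at least two children.
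Hence there is a permutation $B \mapsto B'$ of the blocks of level $j$ such that $B' \neq B$ and the blocks $B$ and $B'$ have the same parent.
For each $B$, choose a child $C$ of $B'$.
Different blocks $B$ receive different blocks $C$.
The vector $z_C$ has weight $n_{j-1}$ and is supported in $B'$, so it vanishes on $B$.
Apply Lemma~\ref{lem:border} to $z_C$ and the characteristic vectors of the children of $B$.
This replaces $z_C$ by a ternary basis of $\R z_C \oplus U_B$, whose members have weight $n_j$ and are supported in $B \cup B'$.
Any one of them serves as $z_B$, and the claim follows.

Since $\ell_r=2$, the space $U_B$ belonging to the unique block of level $r$ is spanned by a ternary vector.
Therefore $\A_n = V_{r-1} \oplus U_B$ is ternary.
\end{proof}

\section{Disjoint copies of a zero-sum space}
\label{sec:copies}

By Theorem~\ref{thm:CS}, the space $\A_\ell$ is not ternary for any odd prime $\ell$.
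In this section we show that $\R^m \otimes \A_\ell$, the sum of $m$ copies of $\A_\ell$ on disjoint sets of coordinates, is ternary for all large $m$.

We start with powers of $2$.
Here the copies can supply one another's borders, and the cross terms cancel by skew-symmetry, as in the plug-in constructions for orthogonal designs~\cite{GS}.

\begin{lemma}\label{lem:even}
Let $\ell$ be an odd prime and let $g>\ell$ be a power of $2$.
Then $\R^g \otimes \A_\ell$ has a ternary basis in which every vector has weight $\ell(\ell-1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:skew} there is a skew-symmetric $W(g,\ell-1)$, say $S$, with columns $s_1,\dots,s_g$.
For $1 \leqslant \alpha \leqslant g$ and $i \in \F_\ell \setminus \{0\}$, set
\[
v_{\alpha,i} = s_\alpha \otimes c_i + e_\alpha \otimes c_0 \in \R^g \otimes \A_\ell.
\]
These vectors are ternary because $S$ has zero diagonal.
By \eqref{eqn:paley},
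\begin{align*}
\langle v_{\alpha,i}, v_{\beta,j} \rangle
&= (\ell-1)\delta_{\alpha\beta}(\ell\delta_{ij}-1) - S_{\beta\alpha} - S_{\alpha\beta} + (\ell-1)\delta_{\alpha\beta} \\
&= \ell(\ell-1)\delta_{\alpha\beta}\delta_{ij}.
\end{align*}
There are $g(\ell-1)$ of them, which is the dimension of $\R^g \otimes \A_\ell$.
\end{proof}

Next we pass to an arbitrary large number of copies.
The three distinguished vectors in the statement are needed only in Section~\ref{sec:proof}.

\begin{proposition}\label{pro:copies}
For each odd prime $\ell$ there is an integer $m(\ell)$ with the following property.
For every $m \geqslant m(\ell)$, the space $\R^m \otimes \A_\ell$ has a ternary basis that contains three vectors of weight $\ell^2(\ell-1)^2$ with pairwise disjoint supports.
\end{proposition}
\begin{proof}
Set $h = \ell(\ell-1)$, let $g_0>h$ be a power of $2$, and set $g = g_0^2$.
Take the tensor products of the rows of a $W(g_0,h)$ with the basis of $\R^{g_0} \otimes \A_\ell$ from Lemma~\ref{lem:even}.
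They form a ternary basis $\mathcal B$ of $\R^g \otimes \A_\ell$ in which every vector has weight $h^2$.

By Corollary~\ref{cor:weighing} there is a $W(u,h^2)$ with $u$ odd.
Let its rows be $t_1,\dots,t_u$.
The space $\R^{u(g+1)} \otimes \A_\ell$ is the sum, on disjoint sets of coordinates, of
\[
\R^u \otimes \A_\ell = \bigoplus_{j=1}^u t_j \otimes \A_\ell
\]
and $u$ copies of $\R^g \otimes \A_\ell$.
Give each of these $u$ copies the basis $\mathcal B$, and choose a basis vector $z_j$ from the $j$th copy.
The vectors $z_j$ and $t_j \otimes e_x$, for $x \in \F_\ell$, have weight $h^2$ and pairwise disjoint supports.
By Lemma~\ref{lem:border}, the space $\R z_j \oplus (t_j \otimes \A_\ell)$ is ternary.
Hence $\R^{u(g+1)} \otimes \A_\ell$ is ternary.

The number $u(g+1)$ is odd, so it is coprime to $g$.
Thus every sufficiently large $m$ can be written as $m = \alpha g + \beta u(g+1)$ with integers $\alpha \geqslant 3$ and $\beta \geqslant 0$.
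Split $\R^m \otimes \A_\ell$ accordingly, and take the distinguished vectors from three different copies of $\mathcal B$.
\end{proof}

We fix the numbers $m(\ell)$ for the rest of the paper.

\section{Matrices of odd order}
\label{sec:odd}

We now construct an odd $n$ for which $\A_n$ is ternary.
A chain of partitions is no longer enough, since its last step leaves a single copy of $\A_\ell$ spread over all the coordinates.
Instead we use two finite geometries of different characteristics.
They allow us to split $\A_n$ so that \emph{every} summand consists of many disjoint copies of a smaller space.

\subsection{Punctured lines}

Let $Q$ be a prime power and let $Y = \F_Q^d$.
We regard the points of the projective space $\PG(d-1,Q)$ as the nonzero linear forms on $Y$, up to scalars.
For a point $y$, let $E_y \subseteq \R^Y$ be the space of functions that depend only on the value of $y$ and have sum zero.
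A \textbf{punctured line} is a set of $Q$ points obtained by removing one point from a line of $\PG(d-1,Q)$.

Part (i) of the next lemma is the standard decomposition of a factorial design into pencils~\cite{Bose}.

\begin{lemma}\label{lem:pencils}
Let $y$ be a point and let $L$ be a punctured line.
Then
\begin{enumerate}[(i)]
\item $\R^Y = \R\one \oplus \bigoplus_{y'} E_{y'}$, where $y'$ runs over all points;
\item $E_y \cong \A_Q \otimes \one$ and $\R\one \oplus E_y \cong \R^Q \otimes \one$;
\item $\bigoplus_{y' \in L} E_{y'} \cong \R^Q \otimes \A_Q \otimes \one$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two independent linear forms take every pair of values equally often, so the spaces $E_{y'}$ are mutually orthogonal.
There are $(Q^d-1)/(Q-1)$ of them and each has dimension $Q-1$, which gives (i).
For (ii), take $y$ as the first coordinate on $Y$.

For (iii), choose coordinates $\xi_1,\dots,\xi_d$ on $Y$ such that the line is spanned by $\xi_1$ and $\xi_2$ and the removed point is $\xi_1$.
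By (i) with $d=2$, the sum in question consists of the functions of $(\xi_1,\xi_2)$ that are orthogonal to all functions of $\xi_1$.
This is the stated space.
\end{proof}

A first consequence is that Proposition~\ref{pro:copies} extends to prime powers with the same threshold.

\begin{corollary}\label{cor:powers}
Let $\ell$ be an odd prime.
Then $\R^m \otimes \A_{\ell^k}$ is ternary for all $m \geqslant m(\ell)$ and $k \geqslant 1$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:pencils} applied to $\F_\ell^k$, this space is an orthogonal sum of spaces equivalent under $\cong$ to $\R^m \otimes \A_\ell \otimes \one$.
\end{proof}

The next lemma is where two different primes are needed.
Its proof uses absorbers, in the sense familiar from hypergraph matching problems (see, e.g., \cite{RRS}).

\begin{lemma}\label{lem:cover}
Let $Q$ be a prime power and let $P$ be a positive integer coprime to $Q$.
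For some $d$, there are pairwise disjoint sets $C_0,\dots,C_P$ of points of $\PG(d-1,Q)$, with union $C$, such that each set $C \setminus C_i$ is the disjoint union of one point and some punctured lines.
\end{lemma}
\begin{proof}
Choose $k \geqslant 1$ with $Pk \equiv 1 \pmod Q$.
In the projective space of a sufficiently large $\F_Q$-vector space $V$, choose pairwise disjoint sets $D_0,\dots,D_P$ of $k$ points each, and let $D$ be their union.
For each $i$, the set $D \setminus D_i$ has $Pk$ points.
Split it into one point and a collection $\mathcal T_i$ of sets of size $Q$.

For each pair $(i,T)$ with $T \in \mathcal T_i$, take a new $2$-dimensional space $V_{i,T}$.
We work in the projective space of the direct sum of $V$ and all the $V_{i,T}$.
Write $T = \{t_1,\dots,t_Q\}$ and choose distinct points $f_1,\dots,f_Q$ on the line $V_{i,T}$.
Let $L_j$ be the line through $t_j$ and $f_j$, and set
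\[
B_{i,T} = \bigcup_{j=1}^Q \big( L_j \setminus \{t_j\} \big).
\]
A vector representing a point of $L_j \setminus \{t_j\}$ has a $V_{i,T}$-component that spans $f_j$, and its components in the other new spaces are zero.
Hence the union above is disjoint, and the sets $B_{i,T}$ are disjoint from one another and from $D$.
Moreover,
\[
B_{i,T} \cup T = \{f_1,\dots,f_Q\} \cup \bigcup_{j=1}^Q \big( L_j \setminus \{f_j\} \big),
\]
and this union is also disjoint.
So both $B_{i,T}$ and $B_{i,T} \cup T$ are disjoint unions of punctured lines.

Reading subscripts modulo $P+1$, define
\[
C_{i+1} = D_{i+1} \cup \bigcup_{T \in \mathcal T_i} B_{i,T}.
\]
Then $C \setminus C_i$ consists of $D \setminus D_i$ and the sets $B_{j,T}$ with $j \neq i-1$.
These include the sets $B_{i,T}$, because $P+1 \geqslant 2$.
Cover $B_{i,T} \cup T$ by disjoint punctured lines for each $T \in \mathcal T_i$, and cover each remaining set $B_{j,T}$ on its own.
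Exactly one point of $D \setminus D_i$ is left over.
\end{proof}

\subsection{The decomposition}

We are ready to produce examples of odd order.

\begin{theorem}\label{thm:odd}
Let $p$ and $q$ be distinct odd primes and let $P \geqslant m(q)$ be a power of $p$.
Then $\A_{P^2q^k}$ is ternary for some $k \geqslant 1$.
\end{theorem}
\begin{proof}
Let $Q_0$ be a power of $q$ with $Q_0 \geqslant \max\{m(p),m(q)\}$, and set $Q = Q_0^2$.
By Corollary~\ref{cor:powers}, the following four spaces are ternary:
\begin{gather}
\R^{P^2} \otimes \A_Q, \qquad \R^P \otimes \A_Q, \qquad \R^Q \otimes \A_P, \label{eqn:three} \\
\R^Q \otimes \A_Q \otimes \A_P \cong (\R^{Q_0} \otimes \A_Q) \otimes (\R^{Q_0} \otimes \A_P). \label{eqn:fourth}
\end{gather}

Take $d$ and $C_0,\dots,C_P$ from Lemma~\ref{lem:cover}.
Set $X = \F_P^2$ and $Y = \F_Q^d$.
The line $\PG(1,P)$ has $P+1$ points, so Lemma~\ref{lem:pencils} gives decompositions
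\[
\R^X = \R\one \oplus F_0 \oplus \dots \oplus F_P, \qquad
\R^Y = \R\one \oplus \bigoplus_y E_y,
\]
where $F_i \cong \A_P \otimes \one$ and $\R\one \oplus F_i \cong \R^P \otimes \one$.
The zero-sum space of $\R^X \otimes \R^Y$ is the orthogonal sum of all the spaces
\[
\one \otimes E_y, \qquad F_i \otimes \one, \qquad F_i \otimes E_y.
\]
We collect these into summands of three kinds:
\begin{enumerate}[(a)]
\item $\R^X \otimes E_y$, for each point $y \notin C$;
\item $(\R\one \oplus F_i) \otimes E_y$, for each $i$ and each $y \in C_i$;
\item $F_i \otimes \big( \R\one \oplus \bigoplus_{y \in C \setminus C_i} E_y \big)$, for each $i$.
\end{enumerate}
Every space is used exactly once.
Indeed, $\one \otimes E_y$ occurs in (a) if $y \notin C$ and in (b) otherwise, and $F_i \otimes \one$ occurs in (c).
The space $F_i \otimes E_y$ occurs in (a), (b), or (c) according as $y \notin C$, $y \in C_i$, or $y \in C \setminus C_i$.

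Up to $\cong$, a summand of kind (a) is $\R^{P^2} \otimes \A_Q \otimes \one$ and a summand of kind (b) is $\R^P \otimes \A_Q \otimes \one$.
Both are ternary by \eqref{eqn:three}.
For kind (c), partition $C \setminus C_i$ into a point $y_i$ and punctured lines $L$.
By Lemma~\ref{lem:pencils}, the summand splits into the spaces
\begin{align*}
F_i \otimes (\R\one \oplus E_{y_i}) &\cong \R^Q \otimes \A_P \otimes \one, \\
F_i \otimes \bigoplus_{y \in L} E_y &\cong \R^Q \otimes \A_Q \otimes \A_P \otimes \one,
\end{align*}
which are ternary by \eqref{eqn:three} and \eqref{eqn:fourth}.
Therefore $\A_{P^2Q^d}$ is ternary.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

To finish, we pass from one order to all of its multiples.
We introduce one prime factor $\ell$ at a time, using
\begin{equation}\label{eqn:step}
\A_{n\ell} = (\A_n \otimes \one) \oplus (\R^n \otimes \A_\ell).
\end{equation}
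Proposition~\ref{pro:copies} deals with the second summand when $\ell$ is small compared with $n$.
For large $\ell$ we borrow bordering vectors from the first summand.

Fix an odd prime $q$ and set $w = q^2(q-1)^2$.
By Corollary~\ref{cor:weighing}, we can fix $u \geqslant w$ such that a $W(m,w)$ exists for every $m \geqslant u$.
Call $n$ \textbf{extendable} if $n \geqslant 4u$ and $\A_n$ has a ternary basis that contains three vectors of weight $w$ with pairwise disjoint supports.

\begin{lemma}\label{lem:large}
Let $n$ be extendable and let $\ell \geqslant 4u$ be a prime.
Then $n\ell$ is extendable.
\end{lemma}
\begin{proof}
Let $r_1,r_2,r_3$ be the three distinguished basis vectors of $\A_n$.
Let $R$ be their span and let $U$ be the span of the other basis vectors.
Let $g$ be the power of $2$ with $\ell < g < 2\ell$.

Choose pairwise disjoint sets $X_1,X_2,X_3 \subseteq \{1,\dots,n\}$ of size $u$ such that $X_i$ contains the support of $r_i$.
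At least $u$ coordinates remain.
Split them into a set $X_0$ with $u \leqslant |X_0| < u+g$ and some number (possibly zero) of sets of size $g$.
On each of $X_0,\dots,X_3$, place a weighing matrix of weight $w$, and regard its rows as vectors in $\R^n$.
By permuting and negating columns, we can arrange that $r_i$ is a row of the matrix on $X_i$ for $i=1,2,3$.
Let $\mathcal T$ be the set of rows of these four matrices other than $r_1,r_2,r_3$.
Then
\begin{equation}\label{eqn:count}
|\mathcal T| = 3(u-1) + |X_0| \leqslant 4u + g - 4 \leqslant 3\ell - 4.
\end{equation}

By \eqref{eqn:step}, and since $(R \otimes \one) \oplus (R \otimes \A_\ell) = R \otimes \R^\ell$, we have
\[
\A_{n\ell} = (U \otimes \one) \oplus (R \otimes \R^\ell) \oplus \bigoplus_{t \in \mathcal T} (t \otimes \A_\ell) \oplus G,
\]
where $G$ is a sum of disjoint copies of $\R^g \otimes \A_\ell$.
The space $U \otimes \one$ is ternary, and $G$ is ternary by Lemma~\ref{lem:even}.

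The space $R \otimes \R^\ell$ has a ternary basis formed by the $3\ell$ vectors $r_i \otimes e_x$.
They have weight $w$ and pairwise disjoint supports.
We assign to the vectors $t \in \mathcal T$ distinct members $z_t$ of this basis.
For $i=1,2,3$, the $u-1 < \ell$ members of $\mathcal T$ supported in $X_i$ receive vectors of the form $r_{i+1} \otimes e_x$, where $r_4=r_1$.
The members supported in $X_0$ then receive any unused vectors, which is possible by \eqref{eqn:count}.

In every case, $z_t$ and the vectors $t \otimes e_x$, for $x \in \F_\ell$, have weight $w$ and pairwise disjoint supports.
By Lemma~\ref{lem:border}, each space $\R z_t \oplus (t \otimes \A_\ell)$ is ternary.
We thus obtain a ternary basis of $\A_{n\ell}$ that contains all the unassigned vectors $r_i \otimes e_x$.
By \eqref{eqn:count} there are at least three of these.
\end{proof}

We can now assemble the pieces.

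\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P \geqslant m(q)$ be a power of $p$; if $p \geqslant m(q)$ then take $P=p$.
By Theorem~\ref{thm:odd}, the space $\A_{P^2q^k}$ is ternary for some $k$.
Since $P^2q^k \geqslant m(q)$, we can apply \eqref{eqn:step} and Proposition~\ref{pro:copies} repeatedly with $\ell=q$.
For every $b>k$, this gives a ternary basis of $\A_{P^2q^b}$ that contains three vectors of weight $w$ with pairwise disjoint supports.
Choose $b>k$ so large that $N := P^2q^b$ satisfies $N \geqslant 4u$ and $N \geqslant m(\ell)$ for every odd prime $\ell < 4u$.
Then $N$ is extendable.

Let $M$ be a positive integer.
Write $M = M_1M_2$, where the prime factors of $M_1$ are at least $4u$ and those of $M_2$ are less than $4u$.
By Lemma~\ref{lem:large}, the number $NM_1$ is extendable, so $\A_{NM_1}$ is ternary.

Now introduce the prime factors $\ell$ of $M_2$ one at a time using \eqref{eqn:step}.
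At each step the current order $n$ is at least $N$.
If $\ell$ is odd then $\R^n \otimes \A_\ell$ is ternary by Proposition~\ref{pro:copies}.
If $\ell=2$ then it is ternary because $\A_2$ is spanned by $(1,-1)$.
Hence $\A_{NM}$ is ternary, and the theorem follows from Proposition~\ref{pro:equiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), choose distinct odd primes $p$ and $q$ that do not divide the common difference of the progression, and take $a$ and $b$ from Theorem~\ref{thm:main}.
By the Chinese remainder theorem, the terms divisible by $p^aq^b$ form an infinite arithmetic progression.

For (ii), apply Theorem~\ref{thm:four} if $n$ is even and Theorem~\ref{thm:main} if $n$ has two distinct odd prime factors.
In the remaining case $n$ is a power of an odd prime, and Theorem~\ref{thm:CS} excludes every $n^k$.
\end{proof}

\begin{remark}\label{rem:open}
The odd orders produced above are very large, and we have not tried to minimise them.
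Every order given by Theorem~\ref{thm:main} is divisible by the squares of two distinct primes, and our method says nothing about squarefree orders.
The smallest order not decided by Theorems~\ref{thm:CS}, \ref{thm:main}, and~\ref{thm:four} is $30$.
\end{remark}

\end{document}
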